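\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm,enumerate,hyperref}
\usepackage[T1]{fontenc}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\epsilon}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Large deviations lead to GENERIC equations\\ without fluctuation symmetry}
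\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kraaij, Lazarescu, Maes and Peletier showed that a symmetry of the large-deviation Lagrangian $\cL$ gives the macroscopic equation a pre-GENERIC structure. We show that stationarity alone is enough. For any combination of drift, diffusion and jumps, in any dimension, we construct an explicit pre-GENERIC structure whose functional $\cG$ satisfies $(1-\theta)\cL\le\cG\le(1+\theta)\cL$, where $\theta\in[0,1]$ measures the failure of the symmetry. Both constants are sharp. In finite dimensions the construction is the only additive, coordinate-independent extension of the symmetric case within this class. We also treat general convex Hamiltonians and non-differentiable entropies, show that the Jacobi identity is a true global restriction, and prove an energy-dissipation principle with $\cosh$-type dissipation for jump processes without detailed balance.
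\end{abstract}

\tableofcontents

\section{Introduction}

Reversible stochastic systems have gradient flows as their macroscopic limits. Mielke, Peletier and Renger~\cite{MPR} turned this principle into a theorem by reading off the gradient structure from the path-space large deviations. For non-reversible systems the expected counterpart is an equation of GENERIC type~\cite{GO}, in which a conservative motion is added to the gradient flow.

After the Vlasov--Fokker--Planck equation had been treated in~\cite{DPZ}, Kraaij, Lazarescu, Maes and Peletier~\cite{KLMP} found a general mechanism. Let $\cL$ be the Lagrangian of the large deviations and $S$ the rate function of the invariant measures. Suppose that there is a vector field $W$ with $\ip{W}{\dd S}=0$ for which the \emph{fluctuation symmetry}
\begin{equation}\label{eq:FS-L}
\cL(z,W(z)+v)-\cL(z,W(z)-v)=\ip{v}{\dd S(z)}
\end{equation}
holds. Their main theorem~\cite[Theorem 3.6]{KLMP} then identifies $\cL$ with a functional
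\begin{equation}\label{eq:G-intro}
\cG(z,v)=\Psi(z,v-W(z))+\Psi^*\bigl(z,-\tfrac12\dd S(z)\bigr)+\tfrac12\ip{v}{\dd S(z)}
\end{equation}
with symmetric dissipation potentials $(\Psi,\Psi^*)$. The limit equation $\dot z=W+\partial_\xi\Psi^*(z,-\frac12\dd S)$ is called \emph{pre-GENERIC}, and one extra variable makes it GENERIC. Whether GENERIC can be tied to the loss of reversibility in full generality is left open in~\cite{KLMP}.

The symmetry~\eqref{eq:FS-L} is a severe restriction, since it forces all jumps to be in detailed balance. Independent particles hopping around a triangle already violate it. It is also necessary for the identity $\cG=\cL$, and for this reason GENERIC has been regarded as unsuited to such fluctuations~\cite[Section 1.2.2]{PRS}. Later work has mostly used other structures, based on non-gradient forces acting on fluxes~\cite{KJZ,PRS,MN} or on one-way fluxes~\cite{HLS,BB}. GENERIC structures have been obtained in flux space~\cite{Re}, for generators in hypocoercive form~\cite{DO}, and in the Gaussian approximation~\cite{MMN}.

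The closest result to ours is due to Gao and Liu~\cite[Theorem 3.2]{GL}. For a general reaction network with Hamiltonian $\cH$ they write the limit as $\dot z=W-K\dd S$, where
\begin{equation}\label{eq:GL}
W=\int_0^1\partial_\xi\cH(z,\lambda\,\dd S)\,\dd\lambda,\qquad K=\int_0^1(1-\lambda)\,\partial^2_\xi\cH(z,\lambda\,\dd S)\,\dd\lambda .
\end{equation}
This dissipation is quadratic. When jumps are present it does not reduce to that of~\cite{MPR,KLMP} in the symmetric case. The associated functional is also in general not bounded by any multiple of $\cL$, which may grow only like $|v|\log|v|$. We keep their vector field $W$ and find the non-quadratic dissipation that belongs to it.

Our results are the following.
\begin{enumerate}[A.]
\item\label{it:A} For every Hamiltonian made of drift, diffusion and jumps, with $\cH(z,\dd S)=0$, the limit equation has an explicit pre-GENERIC structure that satisfies
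\begin{equation}\label{eq:main-intro}
(1-\theta)\,\cL\;\le\;\cG\;\le\;(1+\theta)\,\cL .
\end{equation}
Here $\theta\in[0,1]$ is the relative discrepancy between the jump rates and their time reversal (Theorem~\ref{thm:main}). The symmetric case is $\theta=0$. The bound $\cG\le2\cL$ holds however irreversible the system is.
\item\label{it:B} Both constants in~\eqref{eq:main-intro} are sharp. No other choice of pre-GENERIC structures allows $\theta$ to be replaced by $c\theta$ with a universal $c<1$ (Theorem~\ref{thm:sharp}). The construction is characterized by additivity and coordinate independence (Theorem~\ref{thm:unique}).
\item\label{it:C} For arbitrary differentiable convex Hamiltonians the limit is still pre-GENERIC (Theorem~\ref{thm:convex}), although no additive construction exists (Proposition~\ref{prop:nogo}). For stochastic processes this removes the splitting of the generator and the reversibility assumed in~\cite[Proposition 3.8]{KLMP}, and we allow $S$ to be non-differentiable (Theorem~\ref{thm:process}).
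\item\label{it:D} If a system as in item~\ref{it:A} conserves an energy, then near non-degenerate points it is GENERIC on its own state space. Globally, the Jacobi identity can be impossible to satisfy (Theorem~\ref{thm:generic}).
\item\label{it:E} Every jump process with bounded rates and an invariant probability measure obeys an energy-dissipation principle with $\cosh$-type dissipation (Theorem~\ref{thm:jump}). Under detailed balance such a principle was proved in~\cite{PRST}.
\end{enumerate}

Section~\ref{sec:var} contains the definitions. Items~\ref{it:A}--\ref{it:C} are proved in Section~\ref{sec:micro}, item~\ref{it:D} in Section~\ref{sec:generic}, and item~\ref{it:E} in Section~\ref{sec:examples}. The scalar inequalities behind~\eqref{eq:main-intro} are verified in the appendix.

Three limitations should be mentioned. As in~\cite{KLMP}, large-deviation principles are assumed and not proved. The time-integrated part of Theorem~\ref{thm:process} needs $S$ to be locally Lipschitz, which is automatic for non-degenerate noise. Finally, for a fixed $0<\theta<1$ we determine the best error among \emph{all} structures only up to a factor two.

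\section{Variational structures for evolution equations}\label{sec:var}

Most of our arguments take place at one point $z$ of the state space $Z$. We therefore fix a real vector space $X$, which stands for $T_z^*Z$, and an element $a\in X$, which stands for $\dd S(z)$. Velocities belong to the algebraic dual $X'$. The dimension of $X$ is arbitrary unless stated otherwise. Derivatives, written $\partial$, are Gateaux derivatives.

\subsection{Hamiltonians and Lagrangians}

A \emph{Hamiltonian} is a differentiable convex function $\cH:X\to\bR$ with $\cH(0)=0$. Its \emph{Lagrangian} is the Legendre transform $\cL(v)=\sup_\xi\{\ip v\xi-\cH(\xi)\}\geq 0$. The only zero of $\cL$ is the \emph{drift} $F=\partial\cH(0)$. For $c>0$,
\begin{equation}\label{eq:scaling}
\cH_c(\xi):=c\,\cH(\xi/c)\quad\text{has Legendre transform}\quad c\,\cL .
\end{equation}
By the Hahn--Banach theorem a finite convex function on $X$ has a subgradient in $X'$ at every point. It therefore equals its double Legendre transform, and inequalities between such functions are equivalent to the reverse inequalities between their transforms.

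\subsection{Pre-GENERIC and GENERIC}

\begin{definition}\label{def:pre}
A \emph{pre-GENERIC structure} at $a$ is a pair $(W,\Psi^*)$, where $W\in X'$ satisfies $\ip Wa=0$, and $\Psi^*:X\to[0,\infty)$ is convex and even with $\Psi^*(0)=0$. With $\Psi$ the Legendre transform of $\Psi^*$, its \emph{functional} is
\[
\cG(v)=\Psi(v-W)+\Psi^*(-\tfrac12a)+\tfrac12\ip va\ \ge0 .
\]
The structure \emph{generates} $F$ if $F$ is the only zero of $\cG$, that is, if $\Psi^*$ is differentiable at $-\frac12a$ and
\begin{equation}\label{eq:generates}
F=W+\partial\Psi^*(-\tfrac12a).
\end{equation}
\end{definition}

The functional $\cG$ is the Legendre transform of
\begin{equation}\label{eq:K}
\cK(\xi)=\ip W\xi+\Psi^*(\xi-\tfrac12a)-\Psi^*(-\tfrac12a),
\end{equation}
and~\eqref{eq:generates} says that $\partial\cK(0)=F$.

\begin{definition}
An equation $\dot z=F(z)$ on a manifold $Z$ is \emph{pre-GENERIC} for $S$ if each $F(z)$ is generated by a structure $(W(z),\Psi^*(z,\cdot))$ at $\dd S(z)$. It is \emph{GENERIC} for $S$ and $E$ if, in addition, there are antisymmetric operators $L(z):T^*_zZ\to T_zZ$, of class $C^1$ in $z$, such that
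\begin{enumerate}[(a)]
\item $W=L\dd E$, $L\dd S=0$, and $\Psi^*(z,\xi+\alpha\,\dd E)=\Psi^*(z,\xi)$ for all $\alpha\in\bR$;
\item the bracket $\{f,g\}=\ip{L\dd g}{\dd f}$ satisfies the Jacobi identity.
\end{enumerate}
\end{definition}

\subsection{Fluctuation symmetry}

In terms of the Hamiltonian, the fluctuation symmetry~\eqref{eq:FS-L} states that for some $W\in X'$
\begin{equation}\label{eq:FS}
\cH(\xi)-\cH(a-\xi)=2\ip W\xi\qquad\text{for all }\xi\in X .
\end{equation}
Taking $\xi=0$ and $\xi=\frac12a$ gives $\cH(a)=0$ and $\ip Wa=0$. The function $\cH_2=\cH-\ip W\cdot$ is then invariant under $\xi\mapsto a-\xi$, and
\begin{equation}\label{eq:recentre}
\Psi^*(\xi)=\cH_2(\xi+\tfrac12a)-\cH_2(\tfrac12a)
\end{equation}
defines a structure with $\cK=\cH$. Conversely, every $\cK$ of the form~\eqref{eq:K} satisfies~\eqref{eq:FS}. This is the content of~\cite[Theorem 3.6]{KLMP}.

From~\eqref{eq:FS} we shall retain only the scalar equation $\cH(a)=0$. It is the stationary Hamilton--Jacobi equation, and it follows from stationarity (Theorem~\ref{thm:process}).

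\begin{example}\label{ex:triangle}
Let independent particles jump from $i$ to $i+1$ on $\mathbb Z/3\mathbb Z$ at rate one. For a positive probability vector $\rho$,
\[
\cH(\xi)=\sum_i\rho_i\bigl(e^{\xi_{i+1}-\xi_i}-1\bigr),\qquad a_i=\log(3\rho_i),\qquad \cH(a)=0 .
\]
Differentiating~\eqref{eq:FS} at $0$ would give $2W=\partial\cH(0)+\partial\cH(a)$, and hence
\[
2\ip Wa=\sum_i(\rho_i+\rho_{i+1})\log\frac{\rho_{i+1}}{\rho_i}.
\]
At $\rho=\frac17(1,2,4)$ this equals $-\frac17\log2$, so the symmetry fails. The same computation shows that the usual splitting of the generator into symmetric and antisymmetric parts does not give a pre-GENERIC structure.
\end{example}

\section{Microscopic origins of pre-GENERIC without symmetry}\label{sec:micro}

\subsection{Hamiltonians of L\'evy type and time reversal}

Throughout we use the notation
\[
\phi(t)=e^t-1-t,\qquad\text{and, for }y\in X',\qquad s=\ip ya,\quad t=\ip y\xi .
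\]

\begin{definition}
A Hamiltonian is of \emph{L\'evy type} if
\begin{equation}\label{eq:levy}
\cH(\xi)=\ip F\xi+Q(\xi)+\int\phi(t)\,\nu(\dd y).
\end{equation}
Here $Q(\xi)=Q(\xi,\xi)$ for a non-negative symmetric bilinear form $Q$. The \emph{jump measure} $\nu$ is a $\sigma$-finite measure on $X'\setminus\{0\}$, with the $\sigma$-algebra generated by the maps $y\mapsto\ip y\xi$, for which the integral is finite for all $\xi$.
\end{definition}

Any function~\eqref{eq:levy} is convex, and it is differentiable by dominated convergence. On $\bR^d$ it is the Hamiltonian, in the sense of~\cite{FK}, of the generators
\[
A_nf(z)=\ip{F}{\dd f(z)}+\frac1n\sum_{i,j}Q_{ij}\partial_i\partial_jf(z)+n\int\Bigl[f\bigl(z+\tfrac yn\bigr)-f(z)-\tfrac1n\ip y{\dd f(z)}\Bigr]\nu(\dd y),
\]
where $F,Q,\nu$ may depend on $z$. The class includes reaction networks, empirical measures of independent or mean-field jump-diffusions, and both examples of~\cite{KLMP}.

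Define the \emph{reversed} jump measure $\nu^\dagger$ by
\[
\int f(y)\,\nu^\dagger(\dd y)=\int f(-y)\,e^{s}\,\nu(\dd y).
\]
The map $\nu\mapsto\nu^\dagger$ is an additive, order-preserving involution.

\begin{definition}
The \emph{defect} is the smallest $\theta\in[0,1]$ such that $\nu^\dagger\ge(1-\theta)\nu$, or equivalently $\nu\ge(1-\theta)\nu^\dagger$.
\end{definition}

\begin{lemma}\label{lem:reversal}
Let $\cH$ be of L\'evy type with $\cH(a)=0$.
\begin{enumerate}[(a)]
\item The function $t(e^s-1)$ is $\nu$-integrable, and $\cH(a-\cdot)$ is of L\'evy type with form $Q$ and jump measure $\nu^\dagger$. If $\theta=0$, then~\eqref{eq:FS} holds.
\item If $\dim X<\infty$, then $\cH$ determines $(F,Q,\nu)$, and~\eqref{eq:FS} holds only if $\theta=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\phi$ is convex and non-negative, $|t(e^s-1)|=|t\phi'(s)|\le\phi(s+t)+\phi(s-t)$. Integrating the identity
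\[
\phi(s-t)=\phi(s)-t(e^s-1)+e^s\phi(-t)
\]
gives the form of $\cH(a-\cdot)$. If $\theta=0$, then $\nu=\nu^\dagger$, so $\cH-\cH(a-\cdot)$ is linear. This proves (a).

For (b), consider the finite measure $M_\xi=2Q(\xi)\delta_0+2(\cosh t-1)\nu$. Its Laplace transform is
\begin{equation}\label{eq:laplace}
\int e^{\ip y\eta}M_\xi(\dd y)=\cH(\eta+\xi)+\cH(\eta-\xi)-2\cH(\eta).
\end{equation}
Thus $\cH$, even when known only up to a linear term, determines every $M_\xi$, and with them $Q$ and $\nu$. By (a), the symmetry~\eqref{eq:FS} then implies $\nu=\nu^\dagger$.
\end{proof}

\subsection{Pre-GENERIC and comparison with the Lagrangian}

Example~\ref{ex:triangle} shows that we cannot average $\nu$ and $\nu^\dagger$ with equal weights. We let the weight depend on the entropy change $s$ of the jump:
\begin{equation}\label{eq:omega}
\omega(s)=\frac1s-\frac1{e^s-1}=\frac{\phi(s)}{s(e^s-1)},\qquad\omega(0)=\frac12 .
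\end{equation}
This function satisfies $0<\omega<1$ and $\omega(s)+\omega(-s)=1$. It is known in numerical analysis as the Chang--Cooper weight~\cite{CC}.

\begin{theorem}\label{thm:main}
Let $X$ be any real vector space. Let $\cH$ be of L\'evy type with $\cH(a)=0$ and defect $\theta$. Define
\begin{align}
\ip W\xi&=\ip F\xi+Q(a,\xi)+\int\omega(s)(e^s-1)\,t\;\nu(\dd y),\label{eq:W}\\
\Psi^*(\xi)&=Q(\xi)+\int2\,\omega(s)\,e^{s/2}\,(\cosh t-1)\;\nu(\dd y).\label{eq:Psi}
\end{align}
\begin{enumerate}[(a)]
\item The pair $(W,\Psi^*)$ is a pre-GENERIC structure at $a$ that generates $F$.
\item With the convention $0\cdot\infty=0$, its functional satisfies
\begin{equation}\label{eq:main}
(1-\theta)\,\cL(v)\le\cG(v)\le(1+\theta)\,\cL(v)\qquad\text{for all }v\in X'.
\end{equation}
\end{enumerate}
\end{theorem}

Since $\cG(W+v)=\cG(W-v)+\ip va$, we obtain a quantitative substitute for~\eqref{eq:FS-L}.

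\begin{corollary}
In the setting of Theorem~\ref{thm:main}, whenever $\cL(W\pm v)$ are finite,
\[
\bigl|\cL(W+v)-\cL(W-v)-\ip va\bigr|\le\theta\,\bigl(\cL(W+v)+\cL(W-v)\bigr).
\]
\end{corollary}

The proof of the theorem reduces~\eqref{eq:main} to the following lemma, which is proved in Appendix~\ref{app}. We write $\phi_c(t)=c\,\phi(t/c)$.

\begin{lemma}\label{lem:scalar}
Let $s,t\in\bR$, $\kappa\in[0,1]$ and $\beta=\kappa+(1-\kappa)\omega(s)$. Then
\begin{align}
\beta\,[\phi(t)+e^s\phi(-t)]&\ge\phi_{2-\kappa}(t)+\kappa e^s\phi_{2-\kappa}(-t),\label{eq:scalar1}\\
\beta\,[\phi(t)+e^s\phi(-t)]&\le\phi_{\kappa}(t)+\kappa e^s\phi_{\kappa}(-t)\qquad\text{if }\kappa>0.\label{eq:scalar2}
\end{align}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with (a). The integral in~\eqref{eq:W} converges by Lemma~\ref{lem:reversal}. The one in~\eqref{eq:Psi} converges because
\[
2e^{s/2}(\cosh t-1)=\phi(\tfrac s2+t)+\phi(\tfrac s2-t)-2\phi(\tfrac s2).
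\]
Clearly $\Psi^*$ is convex, even and zero at the origin. By~\eqref{eq:omega}, $\ip Wa=\cH(a)=0$.

Next we insert the identities $Q(\xi-\frac12a)-Q(\frac12a)=Q(\xi)-Q(a,\xi)$ and
\begin{equation}\label{eq:cosh}
2e^{s/2}\bigl[\cosh(t-\tfrac s2)-\cosh\tfrac s2\bigr]=\phi(t)+e^s\phi(-t)-t(e^s-1)
\end{equation}
into~\eqref{eq:K}. The linear terms cancel against those in~\eqref{eq:W}, leaving
\begin{equation}\label{eq:Kformula}
\cK(\xi)=\ip F\xi+Q(\xi)+\int\omega(s)\,[\phi(t)+e^s\phi(-t)]\,\nu(\dd y).
\end{equation}
Hence $\cK$ is of L\'evy type with drift $F$, form $Q$ and jump measure
\begin{equation}\label{eq:nubar}
\omega(s)\nu+(\omega(s)\nu)^\dagger=\omega(s)\,\nu+(1-\omega(s))\,\nu^\dagger .
\end{equation}
In particular $\partial\cK(0)=F$.

For (b), put $\kappa=1-\theta$. There is a non-negative measure $m$ with
\[
\nu=m+\kappa\,m^\dagger .
\]
Indeed, take $m=\frac12\nu$ if $\kappa=1$. Otherwise take $m=(\nu-\kappa\nu^\dagger)/(1-\kappa^2)$, where the difference is formed using densities with respect to $\nu+\nu^\dagger$. Since $\omega(s)+\kappa\omega(-s)=\beta$, the definition of $m^\dagger$ gives
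\begin{align*}
\cK(\xi)&=\ip F\xi+Q(\xi)+\int\beta\,[\phi(t)+e^s\phi(-t)]\,m(\dd y),\\
\cH_c(\xi)&=\ip F\xi+\tfrac1cQ(\xi)+\int[\phi_c(t)+\kappa e^s\phi_c(-t)]\,m(\dd y).
\end{align*}
By Lemma~\ref{lem:scalar}, $\cK\ge\cH_{1+\theta}$, and $\cK\le\cH_{1-\theta}$ if $\theta<1$. Taking Legendre transforms and using~\eqref{eq:scaling} yields~\eqref{eq:main}.
\end{proof}

\begin{remark}\label{rem:W}
As $\omega(s)(e^s-1)=\int_0^1(e^{\lambda s}-1)\dd\lambda$, we have $W=\int_0^1\partial\cH(\lambda a)\dd\lambda$. This is the vector field~\eqref{eq:GL} of Gao and Liu. For $\nu=0$ the theorem is the classical transverse decomposition of~\cite{FW}.

If $\dim X<\infty$ and $\cH$ is strictly convex, then $Q(\xi)+\int t^2\dd\nu>0$ for $\xi\ne0$. In that case $\Psi^*$ is smooth and uniformly convex. Both $\Psi$ and $\Psi^*$ are then strictly convex and $C^1$, as the definition in~\cite{KLMP} requires.
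\end{remark}

\begin{example}
Let $\Lambda(u,u')=(u'-u)/(\log u'-\log u)$ be the logarithmic mean. In Example~\ref{ex:triangle} we have $\theta=1$ and
\begin{align*}
\ip W\xi&=\sum_i\Lambda(\rho_i,\rho_{i+1})(\xi_{i+1}-\xi_i),\\
\Psi^*(\xi)&=\sum_i2\,\omega\Bigl(\log\frac{\rho_{i+1}}{\rho_i}\Bigr)\sqrt{\rho_i\rho_{i+1}}\,\bigl(\cosh(\xi_{i+1}-\xi_i)-1\bigr).
\end{align*}
The orthogonality $\ip Wa=\sum_i(\rho_{i+1}-\rho_i)=0$ is now a telescoping sum.
\end{example}

\subsection{Optimality and uniqueness}

Let $\epsilon(\theta)$ be the infimum of those $\epsilon\in[0,1]$ for which every Hamiltonian as in Theorem~\ref{thm:main}, with defect $\theta$, admits \emph{some} pre-GENERIC structure with $(1-\epsilon)\cL\le\cG\le(1+\epsilon)\cL$.

\begin{theorem}\label{thm:sharp}
Let $0<\theta\le1$.
\begin{enumerate}[(a)]
\item Neither constant in~\eqref{eq:main} can be improved, even for $X=\bR$.
\item We have $\frac12\theta\le\epsilon(\theta)\le\theta$, and $\epsilon(1)=1$.
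\end{enumerate}
\end{theorem}

\begin{proof}
Take $X=\bR$ and $a=1$, so that every structure has $W=0$. For $k\ge0$ and $N>0$ let
\[
\cH^N(\xi)=b_N\xi+e^{-N\xi}-1+ke^{-N}(e^{N\xi}-1),\qquad b_N=(1-k)(1-e^{-N}).
\]
Then $\cH^N(1)=0$, $\nu=\delta_{-N}+ke^{-N}\delta_N$ and $\nu^\dagger=k\delta_{-N}+e^{-N}\delta_N$. The defect is $1-\min\{k,1/k\}$. Theorem~\ref{thm:main} gives
\[
\cK^N(\xi)=\beta_N\bigl[e^{-N\xi}-1+e^{-N}(e^{N\xi}-1)\bigr],\qquad\beta_N=\omega(-N)+k\,\omega(N)\to1\quad(N\to\infty).
\]

If $v_N\to v$ and $p_N,q_N$ have positive limits, then
\[
\sup_\xi\bigl\{v_N\xi-p_Ne^{-N\xi}-q_Ne^{N(\xi-1)}\bigr\}\to v_+ .
\]
The lower bound follows by fixing $\xi\in(0,1)$. For the upper bound, $e^x\ge x_+$ shows that the expression is at most $(v_N)_+$ once $N\min\{p_N,q_N\}\ge|v_N|$. Consequently
\[
\cG^N(v_N)\to1+v_+,\qquad\text{and, if }k>0,\qquad\cL^N(v)\to1+(v-1+k)_+ .
\]

Let $\theta<1$. With $k=1-\theta$ and $v=\theta$, the ratio $\cG^N/\cL^N$ tends to $1+\theta$. With $k=1/(1-\theta)$ and $v=0$, it tends to $1-\theta$. Moreover, if $k=1-\theta$, any structure with error $\epsilon$ satisfies
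\[
\theta=\cG(\theta)-\cG(-\theta)\le(1+\epsilon)\cL^N(\theta)-(1-\epsilon)\cL^N(-\theta),
\]
and the right-hand side tends to $2\epsilon$.

For $\theta=1$ take $k=0$. Then $\cL^N(b_N)=1$, whereas $\cG^N(b_N)\to2$. Furthermore $\cL^N$ is finite exactly on $(-\infty,b_N]$, while the functional of any structure is finite on a set symmetric about $0$. So no structure satisfies $c\cL^N\le\cG\le C\cL^N$ with $0<c\le C<\infty$.
\end{proof}

Adding Hamiltonians corresponds to running two mechanisms at the same time. It is natural to ask that conservative parts and dual dissipation potentials then add as well. This requirement forces the weight $\omega$.

\begin{theorem}\label{thm:unique}
Let $\dim X<\infty$, and let $\mathfrak M$ be the set of Hamiltonians of L\'evy type that vanish at $a$. There is exactly one map $P:\mathfrak M\to\mathfrak M$ such that
\begin{enumerate}[(i)]
\item $P\cH$ has the fluctuation symmetry and the same drift as $\cH$;
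\item $P\cH=\cH$ if $\cH$ has the fluctuation symmetry;
\item $P(\cH+\cH')=P\cH+P\cH'$;
\item $P(\cH\circ T)=(P\cH)\circ T$ for every invertible linear $T:X\to X$ with $Ta=a$.
\end{enumerate}
It is the map $\cH\mapsto\cK$ of Theorem~\ref{thm:main}.
\end{theorem}

\begin{proof}
By~\eqref{eq:Kformula}, \eqref{eq:nubar} and Lemma~\ref{lem:reversal}, the map $\cH\mapsto\cK$ has these properties. Let $P$ be any such map. Choose $e\in X'$ with $\ip ea=1$, or $e=0$ if $a=0$, and set
\[
\cH^\nu(\xi)=\int\bigl[\phi(t)-\phi(s)\ip e\xi\bigr]\nu(\dd y).
\]
Every element of $\mathfrak M$ is the sum of some $\cH^\nu\in\mathfrak M$ and an element without jumps, which is fixed by $P$. So it suffices to determine $P\cH^\nu$. Let $p(\nu)$ be its jump measure.

By (ii) and (iii), $P\cH^\nu+P\cH^{\nu^\dagger}=\cH^{\nu+\nu^\dagger}$. Hence $P\cH^\nu$ has no quadratic part, $p$ is additive, and
\begin{equation}\label{eq:p}
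p(\nu)+p(\nu^\dagger)=\nu+\nu^\dagger,\qquad p(\nu)^\dagger=p(\nu),\qquad\int\phi(s)\,\dd p(\nu)=\int\phi(s)\,\dd\nu .
\end{equation}
The last identity holds because $\cH^\nu$ and $P\cH^\nu$ have the same drift and both vanish at $a$. By additivity we may assume that $\nu$ is carried by one of the sets $\{s>0\}$, $\{s<0\}$, $\{s=0\}$.

Let $\nu$ be carried by one of the two half-spaces, say $U$. By~\eqref{eq:p}, $p(\nu)=f\nu+(f\nu)^\dagger$ with $0\le f\le1$. For a Borel set $B\subset U$, the restrictions to $U$ of $p(\nu|_B)$ and $p(\nu|_{U\setminus B})$ are carried by $B$ and $U\setminus B$ respectively, and they add up to $f\nu$. So the first of them is $f\nu|_B$. The last identity in~\eqref{eq:p}, applied to $\nu|_B$, becomes
\[
\int_Bf\,[\phi(s)+e^s\phi(-s)]\,\dd\nu=\int_B\phi(s)\,\dd\nu .
\]
As $\phi(s)+e^s\phi(-s)=s(e^s-1)$ and $B$ is arbitrary, $f=\omega(s)$ almost everywhere.

Finally let $\nu$ be carried by $\{s=0\}$. The involution $T\xi=2\ip e\xi a-\xi$ fixes $a$, and $\ip y{T\xi}=-\ip y\xi$ when $s=0$. Thus $\cH^\nu\circ T=\cH^{\nu^\dagger}$. The Hamiltonian $P\cH^\nu$ has zero drift and a symmetric jump measure carried by $\{s=0\}$, so it is invariant under $T$. By (iv), $p(\nu^\dagger)=p(\nu)$, and~\eqref{eq:p} gives $p(\nu)=\frac12(\nu+\nu^\dagger)$. In all cases $p(\nu)$ is the measure~\eqref{eq:nubar}.
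\end{proof}

\subsection{General convex Hamiltonians}

Hamiltonians obtained by averaging or homogenization need not be of L\'evy type. The symmetry can be dropped for them too.

\begin{theorem}\label{thm:convex}
Let $\cH$ be any Hamiltonian on $X$ with $\cH(a)=0$. Put $F=\partial\cH(0)$, $F'=\partial\cH(a)$, $\sigma=-\ip Fa$ and $\sigma'=\ip{F'}a$. Given $\epsilon>0$, let $C=1+\min\{\epsilon,|\sigma-\sigma'|\}$.
\begin{enumerate}[(a)]
\item There is a pre-GENERIC structure that generates $F$ and satisfies $\cG\le C\cL$. It satisfies $\cG=\cL$ whenever $\cH$ has the fluctuation symmetry.
\item A structure that generates $F$ and satisfies $\cG\le\cL$ exists if and only if $\sigma=\sigma'$.
\end{enumerate}
\end{theorem}

\begin{proof}
The convex function $h(\lambda)=\cH(\lambda a)$ vanishes at $0$ and $1$. If $h\equiv0$ on $[0,1]$, then $\sigma=\sigma'=0$. In this case $F$ is also a subgradient at $a$, so $F=F'$, and we put $W=F$. Otherwise $h<0$ on $(0,1)$ and $\sigma,\sigma'>0$, and we put
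\[
W=\frac{\sigma'F+\sigma F'}{\sigma+\sigma'}.
\]
In both cases $\ip Wa=0$. Set
\[
N(\xi)=\cH_C(\xi)-\ip W\xi,\qquad \widetilde N(\xi)=\max\{N(\xi),N(a-\xi)\}.
\]
Since $N(a)=Ch(1/C)\le0=N(0)$, we have $\widetilde N(0)=0$. Formula~\eqref{eq:recentre}, with $\widetilde N$ in place of $\cH_2$, defines a structure with $\cK=\ip W\cdot+\widetilde N\ge\cH_C$. Hence $\cG\le C\cL$.

If $C>1$, then $N(a)<0$, so $\widetilde N=N$ near the origin on every line through it. If $C=1$, then $W=\frac12(F+F')$, and both functions in the maximum have value $0$ and derivative $F-W$ at the origin. Either way $\partial\cK(0)=F$.

If~\eqref{eq:FS} holds, its vector is $\frac12(F+F')$ and is orthogonal to $a$. Then $\sigma=\sigma'$, $C=1$ and $\widetilde N=N$, so that $\cK=\cH$. This proves (a) and one implication of (b).

For the other, $\cG\le\cL$ gives $\cK\ge\cH$, with equality at $a$. So $F'$ is a subgradient of $\cK$ at $a$. By the symmetry of $\cK$, the vector $2W-F'$ is a subgradient at $0$, and therefore equals $F$. Pairing with $a$ gives $\sigma=\sigma'$.
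\end{proof}

This construction is not additive, and that cannot be repaired.

\begin{proposition}\label{prop:nogo}
Let $2\le\dim X<\infty$ and $a\ne0$. No map $P$ from the smooth Hamiltonians vanishing at $a$ to the convex functions $X\to\bR$ vanishing at $0$ has properties (i)--(iii) of Theorem~\ref{thm:unique}.
\end{proposition}

\begin{proof}
Suppose that $P$ exists, and let $\Psi^*[\cH]$ be the potential~\eqref{eq:recentre} of $P\cH$. It is additive in $\cH$, so it extends additively to differences of Hamiltonians.

Choose linearly independent $e,f\in X'$ with $\ip ea=2$ and $\ip fa=0$. For $j=-2,\dots,2$ and $r>0$ put $x_j(\xi)=\ip{e+jf}\xi$, $\ell_j=x_j-1$, and
\[
g_j=\ell_j^3-\ell_j,\qquad R_{j,r}=r(\ell_j^2-1)+r^{-1}(\ell_j^4-1).
\]
These functions vanish at $0$ and $a$. The function $R_{j,r}$ has the fluctuation symmetry, and $R_{j,r}\pm g_j$ is convex because $2r\pm6\ell+12\ell^2/r>0$. Therefore
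\[
\Psi^*[R_{j,r}\pm g_j]=rx_j^2+r^{-1}x_j^4\pm\Psi^*[g_j]
\]
is convex, even and non-negative. Optimizing over $r$ gives $|\Psi^*[g_j]|\le2|x_j|^3$. A convex function that is bounded on an affine subspace is constant on it. Hence $\Psi^*[g_j]=\varphi_j(x_j)$ with $\varphi_j$ continuous and even.

As $g_j$ is a cubic polynomial in $j$, we have $\sum_jc_jg_j=0$ for $(c_j)=(1,-4,6,-4,1)$. It follows that $\sum_jc_j\varphi_j(x+jx')=0$ for all $(x,x')\in\bR^2$. Applying $\prod_{j\ne0}(\partial_{x'}-j\partial_x)$ in the sense of distributions gives $\varphi_0''''=0$. An even polynomial of degree at most three that is bounded by $2|x|^3$ vanishes, so $\varphi_0=0$.

Thus $R_{0,1}+g_0$ and $R_{0,1}$ receive the same potential. By (i) and~\eqref{eq:generates}, their drifts have the same pairing with $a$. This contradicts $\ip{\partial g_0(0)}a=4$.
\end{proof}

\subsection{Back to stochastic processes: pre-GENERIC from stationarity}

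We now let the point $z$ vary in $Z=\bR^d$.

\begin{condition}\label{cond}
\begin{enumerate}[(a)]
\item The function $\cH:\bR^d\times\bR^d\to\bR$ is continuous, and each $\cH(z,\cdot)$ is a Hamiltonian, with Lagrangian $\cL(z,\cdot)$ and drift $F(z)$.
\item The processes $Z_n$ are stationary, and their one-time laws satisfy a large-deviation principle with rate function $S$.
\item For each $T>0$ they satisfy a large-deviation principle on $D_{\bR^d}([0,T])$, at the same speed, with good rate function $S(\gamma(0))+I_T(\gamma)$. Here $I_T(\gamma)=\int_0^T\cL(\gamma,\dot\gamma)\,\dd\tau$ for absolutely continuous $\gamma$, and $I_T(\gamma)=\infty$ otherwise.
\end{enumerate}
\end{condition}

Without reversibility $S$ is typically not differentiable~\cite{GT}, so we work with subgradients. If $S(z)<\infty$, call $a$ a \emph{regular subgradient} at $z$ when $S(z')\ge S(z)+\ip{z'-z}a-o(|z'-z|)$. The \emph{limiting subdifferential} $\partial_\ell S(z)$ consists of the limits of regular subgradients at points $z_k\to z$ with $S(z_k)\to S(z)$. It equals $\{\dd S(z)\}$ if $S\in C^1$.

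For locally Lipschitz $S$ we use the chain rule of~\cite[Theorems 9.13 and 10.6]{RW}: if $r\mapsto S(z+rv)$ is differentiable at $0$, then its derivative equals $\ip va$ for some $a\in\partial_\ell S(z)$.

Whenever $\cH(z,a)=0$, we attach to $(z,a)$ the structure of Theorem~\ref{thm:main} if all $\cH(z,\cdot)$ are of L\'evy type, and otherwise the structure built in the proof of Theorem~\ref{thm:convex} with $\epsilon=1$.

\begin{theorem}\label{thm:process}
Assume Condition~\ref{cond}.
\begin{enumerate}[(a)]
\item We have $\cH(z,a)=0$ for all $a\in\partial_\ell S(z)$. The attached structure generates $F(z)$, and $W$ and $\Psi^*(\xi)$ are continuous in $(z,a,\xi)$. In particular, if $S\in C^1$, then $\dot z=F(z)$ is pre-GENERIC for $S$.
\item Let $S$ be locally Lipschitz; this holds if $\cL$ is bounded near every point $(z,0)$. Every absolutely continuous $\gamma:[0,T]\to\bR^d$ admits a measurable $a(\tau)\in\partial_\ell S(\gamma(\tau))$ with $(S\circ\gamma)'=\ip{\dot\gamma}a$ almost everywhere. For each such choice, with the structure taken at $(\gamma(\tau),a(\tau))$, the quantity
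\[
J_T(\gamma)=\tfrac12S(\gamma(T))-\tfrac12S(\gamma(0))+\int_0^T\bigl[\Psi(\dot\gamma-W)+\Psi^*(-\tfrac12a)\bigr]\dd\tau
\]
satisfies $0\le J_T\le2I_T$. It vanishes if and only if $\dot\gamma=F(\gamma)$ almost everywhere.
\item If, in (b), the Hamiltonians are of L\'evy type with defects at most $\theta$, then
\[
(1-\theta)I_T\le J_T\le(1+\theta)I_T .
\]
\end{enumerate}
\end{theorem}

Thus a path that violates the energy-dissipation balance by $J_T$ has large-deviation cost at least $\frac12J_T$. The first assertion of (a) is the familiar fact that value functions solve the Hamilton--Jacobi equation in the sense of Barron and Jensen~\cite{BJ}. We include a proof under the present hypotheses.

\begin{proof}
By stationarity and the contraction principle, for every $T>0$,
\begin{equation}\label{eq:DPP}
S(z)=\min\bigl\{S(\gamma(0))+I_T(\gamma):\gamma(T)=z\bigr\}.
\end{equation}

\emph{Step 1: the Hamilton--Jacobi equation.} Since $\cH$ is continuous, it suffices to treat a regular subgradient $a$ at $z$. The map $\partial_\xi\cH$ is jointly continuous, because pointwise convergence of differentiable convex functions to a differentiable limit implies locally uniform convergence of the gradients~\cite[Theorem 25.7]{Ro}. By Peano's theorem, $\dot\gamma=\partial_\xi\cH(\gamma,a)$ has a local solution with $\gamma(0)=z$. Along it $\cL(\gamma,\dot\gamma)=\ip{\dot\gamma}a-\cH(\gamma,a)$. By~\eqref{eq:DPP},
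\[
\ip{\gamma(T)-z}a-o(T)\le S(\gamma(T))-S(z)\le\ip{\gamma(T)-z}a-\int_0^T\cH(\gamma,a)\,\dd\tau .
\]
Dividing by $T$ and letting $T\to0$ gives $\cH(z,a)\le0$.

Now let $\gamma$ be a minimizer in~\eqref{eq:DPP} for $T=1$. Put $d_h=z-\gamma(1-h)$ and fix $r>0$. Choose $\xi_h$ with $|\xi_h-a|\le r$ and $\ip{d_h}{\xi_h}=\ip{d_h}a+r|d_h|$. For small $h$, Young's inequality, \eqref{eq:DPP} at time $1-h$, and the subgradient inequality give, in this order,
\[
\ip{d_h}{\xi_h}-\int_{1-h}^1\cH(\gamma,\xi_h)\,\dd\tau\le\int_{1-h}^1\cL(\gamma,\dot\gamma)\,\dd\tau\le S(z)-S(\gamma(1-h))\le\ip{d_h}{\xi_h}.
\]
Dividing by $h$ and letting $h\to0$ yields $\max_{|\xi-a|\le r}\cH(z,\xi)\ge0$. As $r$ is arbitrary, $\cH(z,a)\ge0$.

\emph{Step 2: continuity.} In the construction of Theorem~\ref{thm:convex}, the quantities $F,F',\sigma,\sigma',C$ are continuous. So is $W$, since it lies on the segment $[F,F']$, which is a single point when $\sigma+\sigma'=0$. Continuity of $\Psi^*$ follows.

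In the L\'evy case $W$ is continuous by Remark~\ref{rem:W}, and
\[
\Psi^*(\xi)=\int\omega(s)e^{s/2}M_\xi(\dd y).
\]
By~\eqref{eq:laplace} and the continuity theorem for Laplace transforms, $M_\xi$ is weakly continuous in $(z,\xi)$, and all its exponential moments are locally bounded. Hence $\Psi^*$ is continuous.

\emph{Step 3: paths.} If $\cL\le M$ near $(z,0)$, apply~\eqref{eq:DPP} to straight lines of a small fixed speed $r$. This gives $S(z'')\le S(z')+M|z''-z'|/r$ for $z',z''$ near $z$. Since $S$ is finite somewhere and $\bR^d$ is connected, boundedness near every $(z,0)$ makes $S$ finite and locally Lipschitz.

If $S$ is locally Lipschitz, then $S\circ\gamma$ is absolutely continuous. At any time at which $\gamma$ and $S\circ\gamma$ are differentiable, $r\mapsto S(\gamma+r\dot\gamma)$ has derivative $(S\circ\gamma)'$ at $0$. The chain rule then provides an admissible $a$. The graph of $\partial_\ell S$ is closed, so the measurable selection theorem provides a measurable $a(\tau)$. For any such choice $J_T(\gamma)=\int_0^T\cG(\dot\gamma)\,\dd\tau$. The integrand is measurable, since $\cG(v)$ is lower semicontinuous in $(z,a,v)$ by Step 2. Theorems~\ref{thm:main} and~\ref{thm:convex} now give (b) and (c).
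\end{proof}

\section{The passage to GENERIC}\label{sec:generic}

\subsection{With an auxiliary energy variable}

By~\cite[Theorem 4.1]{KLMP}, if $\dot z=F(z)$ is pre-GENERIC, then the system $\dot z=F(z)$, $\dot e=0$ on $Z\times\bR$ is GENERIC. The energy is $e$, the entropy and $\Psi^*$ are unchanged, and $L(\xi,r)=(rW,-\ip W\xi)$. Together with Theorem~\ref{thm:process} this gives the following.

\begin{corollary}
Assume Condition~\ref{cond}, and let $S$ and $W$ be of class $C^1$. Then the limit equation, extended by $\dot e=0$, is GENERIC.
\end{corollary}

\subsection{With a conserved energy}

Because this extension is so simple, it is asked in~\cite[Section 4.1]{KLMP} whether GENERIC contains anything beyond pre-GENERIC. The question has a definite answer when the system already conserves an energy and no variable may be added. Conservation of $E$ by the fluctuations is expressed by $\cH(z,\pm\dd E(z))=0$.

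\begin{theorem}\label{thm:generic}
Let $Z$ be a finite-dimensional manifold and let $\cH$, $S$, $E$ be smooth. Suppose that each $\cH(z,\cdot)$ is of L\'evy type and that $\cH(z,\dd S)=\cH(z,\pm\dd E)=0$. Let $(W,\Psi^*)$ be as in Theorem~\ref{thm:main}, and let $U$ be the set where $\dd S$ and $\dd E$ are linearly independent.
\begin{enumerate}[(a)]
\item On $U$ there is a smooth antisymmetric $L$ with which $(W,\Psi^*)$ meets all requirements of GENERIC, except possibly the Jacobi identity.
\item Near every point of $U$ at which $W\ne0$, one can choose $L$ to satisfy the Jacobi identity as well.
\item There is an example, with the fluctuation symmetry, in which all requirements except the Jacobi identity can be met on the whole of $Z$, but $\dot z=F(z)$ is not GENERIC for $S$ and $E$ with any choice of $L$ and $\Psi^*$.
\end{enumerate}
\end{theorem}

The rank-two operators below are those of Hojman~\cite{Ho}. Obstructions coming from invariant tori, as in (c), are known in non-holonomic mechanics~\cite{BBM}.

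\begin{proof}
From $\cH(z,\dd E)+\cH(z,-\dd E)=0$ we get $Q(\dd E)=0$ and $\ip y{\dd E}=0$ for $\nu$-almost every $y$. Then $Q(\cdot,\dd E)=0$ and $\ip F{\dd E}=0$. By~\eqref{eq:W} and~\eqref{eq:Psi}, $\ip W{\dd E}=0$ and $\Psi^*(z,\xi+\alpha\,\dd E)=\Psi^*(z,\xi)$. The field $W$ is smooth by Remark~\ref{rem:W}. By a partition of unity there is a smooth vector field $Y$ on $U$ with $\ip Y{\dd E}=1$ and $\ip Y{\dd S}=0$. The operator
\begin{equation}\label{eq:L}
L\xi=\ip Y\xi\,W-\ip W\xi\,Y
\end{equation}
satisfies $L\dd E=W$ and $L\dd S=0$. This proves (a).

For (b), choose local coordinates in which $W=\partial_{x_1}$. Then $E$ and $S$ are independent functions of the other coordinates, so we may take $x_2=E$ and $x_3=S$. With $Y=\partial_{x_2}$ the operator~\eqref{eq:L} has constant coefficients and therefore satisfies the Jacobi identity.

For (c), let $Z=\bT^2\times\bR^2$ with coordinates $(x_1,x_2,q,e)$, and let
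\[
\cH=\xi_1+e\,\xi_2-q\,\xi_q+\xi_1^2+\xi_2^2+\xi_q^2,\qquad S=\tfrac12q^2,\qquad E=e .
\]
Then $W=\partial_{x_1}+e\,\partial_{x_2}$, and~\eqref{eq:L} with $Y=\partial_e$ works on all of $Z$.

Suppose the equation were GENERIC with some $L$ and $\Psi^*$. From $L\dd S=0$ and continuity, $L\,\dd q=0$ everywhere. So the bracket restricts to $\{q=0\}$. On this set $\dd S=0$, hence $L\dd E=F=\partial_{x_1}+e\,\partial_{x_2}$ by~\eqref{eq:generates}. Thus $\{x_1,e\}=1$ and $\{x_2,e\}=e$ there. The function $g=\ip{L\dd x_2}{\dd x_1}$ is globally defined, and the Jacobi identity gives
\[
0=\{\{x_1,x_2\},e\}+\{\{x_2,e\},x_1\}+\{\{e,x_1\},x_2\}=\partial_{x_1}g+e\,\partial_{x_2}g-1 .
\]
Integrating over $\bT^2$ gives a contradiction.
\end{proof}

\section{Two examples: jump processes without detailed balance and the zig-zag process}\label{sec:examples}

\subsection{Jump processes on a general state space}

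Let $\Omega$ be a standard Borel space and $k$ a jump kernel with $k(x,\{x\})=0$ and $\sup_xk(x,\Omega)<\infty$. Let $\pi$ be an invariant probability measure. This means that $\Pi(\dd x,\dd x')=\pi(\dd x)k(x,\dd x')$ has equal marginals. For a function $u$ on $\Omega$ we abbreviate $u=u(x)$ and $u'=u(x')$. The empirical measure of independent copies has, at $\rho=u\pi$,
\[
\cH(\rho,\xi)=\int u\,(e^{\xi'-\xi}-1)\,\dd\Pi,\qquad S(u)=\int(u\log u-u+1)\,\dd\pi .
\]

Let $X$ be the space of bounded measurable functions, and suppose first that $a=\log u\in X$. Then $\cH(\rho,a)=\int(u'-u)\,\dd\Pi=0$. The measures $\nu$ and $\nu^\dagger$ are the images of $u\Pi$ and $u\Pi^{\mathsf T}$ under $(x,x')\mapsto\delta_{x'}-\delta_x$, where $\Pi^{\mathsf T}$ is $\Pi$ with its arguments exchanged. So the defect is at most $\theta$ whenever $\Pi^{\mathsf T}\ge(1-\theta)\Pi$, independently of $\rho$. With $s=\log(u'/u)$, Theorem~\ref{thm:main} gives
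\[
\ip W\xi=\int\Lambda(u,u')(\xi'-\xi)\,\dd\Pi,\qquad\Psi^*(\rho,\xi)=\int\psi^*(\xi'-\xi)\,\dd\Pi,
\]
where $\psi^*(t)=2\omega(s)\sqrt{uu'}\,(\cosh t-1)$. The conservative part depends only on the stationary current $\Pi-\Pi^{\mathsf T}$.

We now pass to paths, and allow densities that are unbounded or vanish. Define $B:L^1(\Pi)\to L^1(\pi)$ by $\int\xi\,Bj\,\dd\pi=\int(\xi'-\xi)\,j\,\dd\Pi$. A pair $(u,j)$ is \emph{admissible} if $j\in L^1([0,T]\times\Omega^2,\dd\tau\,\dd\Pi)$, the $u_\tau$ are probability densities, and
\[
u_\tau=u_0+\int_0^\tau Bj_r\,\dd r,\qquad S(u_0)<\infty .
\]
The flux $j$ may have either sign. The forward Kolmogorov equation is the case $j_\tau(x,x')=u_\tau(x)$. Writing $\iint$ for the integral with respect to $\dd\tau\,\dd\Pi$, the large-deviation cost is
\[
I(u,j)=\iint\ell(j|u),\qquad\ell(j|u)=\sup_t\{jt-u(e^t-1)\}.
\]
Let $\psi$ be the Legendre transform of $\psi^*$, and define the dissipation per edge by
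\[
D(u,u',j)=\begin{cases}\psi\bigl(j-\Lambda(u,u')\bigr)+\omega(s)\bigl(\sqrt u-\sqrt{u'}\bigr)^2&\text{if }uu'>0,\\[2pt]
\frac32u+\frac12u'&\text{if }uu'=0,\ j=0,\\[2pt]
\infty&\text{if }uu'=0,\ j\ne0.\end{cases}
\]
The second term in the first line equals $\psi^*(-\frac12s)$. The other two lines are the limits of the first along $(u+\epsilon,u'+\epsilon,j)$ as $\epsilon\downarrow0$.

\begin{theorem}\label{thm:jump}
For every admissible pair, the quantity
\[
J(u,j)=\tfrac12S(u_T)-\tfrac12S(u_0)+\iint D(u,u',j)
\]
satisfies $0\le J\le2I$. It vanishes if and only if $j=u$ almost everywhere, that is, if and only if $(u,j)$ is the solution of the forward Kolmogorov equation with its flux.
\end{theorem}

\begin{proof}
We may assume that $\iint D$ or $I$ is finite, since otherwise $J=I=\infty$. Put $s=0$ where $uu'=0$, and define
\[
g=D+\tfrac12js-\tfrac12(u'-u).
\]

\emph{Step 1: edges with $uu'>0$.} Since $\Lambda s=u'-u$, the function $j\mapsto g$ is the Legendre transform of $t\mapsto\Lambda t+\psi^*(t-\frac s2)-\psi^*(\frac s2)$. By~\eqref{eq:cosh}, the latter equals
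\[
ut+u\,\omega(s)\,[\phi(t)+e^s\phi(-t)].
\]
So $g\geq0$, with equality exactly when $j=u$. Inequality~\eqref{eq:scalar1} with $\kappa=0$ gives $g\le2\ell(j|u)$.

\emph{Step 2: edges with $uu'=0$.} We claim that $j=0$ almost everywhere on these edges. This is clear if $\iint D<\infty$. If $I<\infty$, then $j\ge0$, and $j=0$ where $u=0$. Choose a version of $u$ for which $\tau\mapsto u_\tau(x)$ is absolutely continuous with derivative $Bj_\tau(x)$. This derivative vanishes almost everywhere on $\{u=0\}$. Testing with the indicator of $\{u_\tau=0\}$ gives, for almost every $\tau$,
\[
\int_{\{u'=0\}}j\,\dd\Pi=\int_{\{u=0\}}j\,\dd\Pi=0 ,
\]
which proves the claim. On these edges we then have $g=2u=2\ell(0|u)$. So the conclusions of Step 1 hold almost everywhere.

\emph{Step 3: the chain rule.} The positive part of $js$ is integrable. Indeed, Young's inequality gives $|js|\le2D+|u'-u|$, and Step 1 gives $js\le4\ell(j|u)+u'$.

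We truncate the logarithm, as in~\cite{PRST}. Let $\log_m=\max\{-m,\min\{m,\log\}\}$ and $f_m(r)=\int_1^r\log_m$. The function $f_m$ is $C^1$ and Lipschitz on $[0,\infty)$, so
\[
\int f_m(u_T)\,\dd\pi-\int f_m(u_0)\,\dd\pi=\iint j\,s_m,\qquad s_m=\log_mu'-\log_mu .
\]
As $m\to\infty$, we have $0\le f_m(r)\uparrow r\log r-r+1$. Where $uu'>0$, we have $s_ms\ge0$ and $|s_m|\uparrow|s|$. Monotone convergence, applied separately to positive and negative parts, yields
\[
S(u_T)-S(u_0)=\iint js .
\]
The left-hand side is not $-\infty$ and the right-hand side is not $+\infty$, so both are finite. Since $\int(u'-u)\,\dd\Pi=0$, we conclude that $J=\iint g$. The theorem follows from Steps 1 and 2.
\end{proof}

\subsection{The zig-zag process}

In the examples of~\cite{KLMP}, transport and noise preserve the invariant measure separately. This fails for piecewise deterministic samplers, and Duong and Ottobre~\cite{DO} observed that the orthogonality condition is lost in their splitting of such dynamics. The simplest sampler of this kind lives on $\Omega=\bT\times\{\pm1\}$ and has generator
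\[
Af(q,p)=p\,\partial_qf(q,p)+\lambda(q,p)\bigl(f(q,-p)-f(q,p)\bigr),\qquad\lambda(q,p)=\gamma+(p\,\partial_qV(q))_+ ,
\]
with $V$ smooth and $\gamma>0$. Its invariant measure $\pi$ is proportional to $e^{-V(q)}\dd q$ and uniform in $p$.

Take $X=C^1(\Omega)$ and $\rho=u\pi$ with $u\in X$ positive. The Hamiltonian $\cH(\rho,\xi)=\int e^{-\xi}Ae^\xi\,\dd\rho$ is of L\'evy type, and $\cH(\rho,\log u)=\int Au\,\dd\pi=0$. Transport alone changes the entropy at the rate $\int p\,\partial_qV\,\dd\rho$, which is generally non-zero. Theorem~\ref{thm:main} moves the right part of the jumps into the conservative field. With a prime now denoting evaluation at $(q,-p)$ and $s=\log(u'/u)$, it gives
\begin{align*}
\ip W\xi&=\int\bigl[p\,u\,\partial_q\xi+\lambda\,\Lambda(u,u')(\xi'-\xi)\bigr]\dd\pi,\\
\Psi^*(\rho,\xi)&=\int2\lambda\,\omega(s)\sqrt{uu'}\,\bigl(\cosh(\xi'-\xi)-1\bigr)\,\dd\pi .
\end{align*}
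The density of $\nu^\dagger$ with respect to $\nu$ is $\lambda'/\lambda$. Hence~\eqref{eq:main} holds with
\[
\theta=\frac{\|\partial_qV\|_\infty}{\gamma+\|\partial_qV\|_\infty}<1 .
\]

\section{Conclusion}

The fluctuation symmetry is what makes a Lagrangian \emph{equal} to a pre-GENERIC functional. The existence of a pre-GENERIC structure whose functional is controlled by the large deviations needs only stationarity. For drift, diffusion and jumps there is a canonical choice, obtained by mixing each jump with its time reversal in the proportion $\omega(s):\omega(-s)$. Its functional reproduces the Lagrangian up to the relative error $\theta$. For such systems with a conserved energy the degeneracy conditions of GENERIC can also be met wherever $\dd S$ and $\dd E$ are independent. The global Jacobi identity, in contrast, does not follow from the large deviations, even under the fluctuation symmetry.

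\appendix
\section{Verification of the inequalities in Lemma~\ref{lem:scalar}}\label{app}

We first collect some elementary facts. For $\kappa\in[0,1]$,
\begin{equation}\label{eq:phi}
\phi(\kappa x)\le\kappa\,\phi(x)\quad(x\in\bR),\qquad\phi(\kappa x)\le\kappa^2\phi(x)\quad(x\ge0),
\end{equation}
by convexity and by the power series, respectively. The map $c\mapsto\phi_c(t)$ is convex and non-increasing on $(0,\infty)$. From~\eqref{eq:omega}, for $x\neq0$,
\begin{equation}\label{eq:identity}
e^x\omega(x)\phi(-x)=\omega(-x)\phi(x)=\frac{\phi(x)\phi(-x)}{x(1-e^{-x})}.
\end{equation}

\begin{lemma}\label{lem:mono}
The function $\omega$ is non-increasing. The functions $e^s\omega(s)$ and $e^s\omega(s)/\omega(-s)$ are non-decreasing.
\end{lemma}

\begin{proof}
The number $\omega(s)$ is the mean of the probability density on $[0,1]$ proportional to $e^{-s\lambda}$, and $-\omega'(s)$ is its variance. As $\lambda^2\le\lambda$, we get $0\le-\omega'\le\omega(1-\omega)$. The logarithmic derivatives $1+\omega'/\omega$ and $1+\omega'/(\omega(1-\omega))$ of the two functions are therefore non-negative.
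\end{proof}

\begin{proof}[Proof of~\eqref{eq:scalar1}]
We may assume $t\ne0$. We first prove the case $\kappa=0$, which reads
\begin{equation}\label{eq:core}
\omega(s)\,[\phi(t)+e^s\phi(-t)]\ge\phi_2(t)=\phi(t)-(e^{t/2}-1)^2 .
\end{equation}
If $s\ge t$, then Lemma~\ref{lem:mono} and~\eqref{eq:identity} give $e^s\omega(s)\phi(-t)\ge\omega(-s)\phi(t)$. So the left-hand side is at least $\phi(t)$.

If $s\le t$, the left-hand side is at least $\omega(t)\phi(t)=\phi(t)-\omega(-t)\phi(t)$. By~\eqref{eq:identity} it suffices to show that $\phi(t)\phi(-t)\le t(1-e^{-t})(e^{t/2}-1)^2$. Now
\begin{align*}
t(1-e^{-t})(e^{t/2}-1)^2&=2t\sinh t-4t\sinh\tfrac t2,\\
\phi(t)\phi(-t)&=2t\sinh t-4\sinh^2\tfrac t2-t^2 ,
\end{align*}
and the difference is $(2\sinh\frac t2-t)^2\ge0$. This proves~\eqref{eq:core}.

For general $\kappa$, \eqref{eq:core} gives
\[
\beta\,[\phi(t)+e^s\phi(-t)]\ge\kappa\,\phi_1(t)+(1-\kappa)\phi_2(t)+\kappa e^s\phi_1(-t).
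\]
By convexity in $c$, the first two terms add up to at least $\phi_{2-\kappa}(t)$. By monotonicity in $c$, the last is at least $\kappa e^s\phi_{2-\kappa}(-t)$.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:scalar2}]
With $t=\kappa x$, we have to show that
\begin{equation}\label{eq:goal}
\beta\,\phi(\kappa x)+\beta e^s\phi(-\kappa x)\le\kappa\,\phi(x)+\kappa^2e^s\phi(-x).
\end{equation}
Note that $\beta\le1$, so $\beta\phi(\kappa x)\le\kappa\phi(x)$ for all $x$.

\emph{Case 1: $x\le0$.} By~\eqref{eq:phi}, the inequality holds term by term.

\emph{Case 2: $x>0$ and $s\le x$.} Lemma~\ref{lem:mono} and~\eqref{eq:identity} give $e^s\omega(s)\phi(-x)\le\omega(-x)\phi(x)\le\phi(x)$. Together with~\eqref{eq:phi},
\[
\beta e^s\phi(-\kappa x)\le\kappa\beta e^s\phi(-x)\le\kappa^2e^s\phi(-x)+\kappa(1-\kappa)\phi(x).
\]
Adding $\beta\phi(\kappa x)\le\kappa^2\phi(x)$ yields~\eqref{eq:goal}.

\emph{Case 3: $0<x\le s$.} It suffices to show that $\beta\phi(-\kappa x)\le\kappa^2\phi(-x)$. This is the inequality $\beta q(x)\le q(\kappa x)$ for
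\[
q(x)=\frac{x^2}{\phi(-x)}=x+\frac1{\omega(-x)} .
\]
Since $\omega(s)\le\omega(x)$, we have $\beta\le1-(1-\kappa)\omega(-x)$. Also $\omega(-x)q(x)=x/(1-e^{-x})\ge x$. Therefore
\[
\beta q(x)\le q(x)-(1-\kappa)x=\kappa x+\frac1{\omega(-x)}\le\kappa x+\frac1{\omega(-\kappa x)}=q(\kappa x).\qedhere
\]
\end{proof}

\end{document}
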